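\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\HPD}{HPD}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\subtile}[1]{%
  \begin{tikzpicture}[baseline=0.8ex,scale=0.48]
  \draw[gray] (0,0) rectangle (1,1);
  \draw[very thick] #1;
  \end{tikzpicture}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Eg}[Th]{Example}
\numberwithin{equation}{section}

\title{A Direct Proof of the Hybrid Pipe Dream Formula for Key Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hybrid pipe dream formula for key polynomials
due to Xiao, Xiong and Zhang. It starts from the Demazure recursion, and it
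uses no Macdonald polynomials, no Yang--Baxter equation and no exchange of rows.
\end{abstract}

\maketitle

\section{Introduction}

Key polynomials $\kappa_\alpha(x)$, indexed by compositions
$\alpha\in\ZZ_{\geq0}^n$, interpolate between monomials and Schur polynomials.
They arise as the characters of Demazure modules of $GL_n$, and the character
formula of Demazure \cite{Dem74} computes them recursively.
Let $s_i$ exchange the entries $\alpha_i,\alpha_{i+1}$ of a composition, or the
variables $x_i,x_{i+1}$ of a polynomial, and put
$$\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}}\qquad(1\leq i<n).$$
The recursion, which we take as the definition, reads
\begin{equation}\label{eq:def}
\kappa_\alpha=
\begin{cases}
x_1^{\alpha_1}\cdots x_n^{\alpha_n}&\text{if }\alpha_1\geq\cdots\geq\alpha_n,\\
\pi_i\kappa_{s_i\alpha}&\text{if }\alpha_i<\alpha_{i+1}.
\end{cases}
\end{equation}

Positive formulas for $\kappa_\alpha$ go back to Lascoux and Sch\"utzenberger
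\cite{LS90}, Kohnert \cite{Ko91}, and Reiner and Shimozono \cite{RS95}.
More recent ones come from colored vertex models, see \cite{BW22,BBBG21,BS22} by
Borodin, Wheeler, Brubaker, Buciumas, Bump, Gustafsson and Scrimshaw.

For Schubert polynomials, Knutson and Udell \cite{KU23} found $2^n$ models,
called hybrid pipe dreams, in which each row is assigned one of two sets of tiles.
Xiao, Xiong and Zhang \cite{XXZ24} found $2^n$ such models for key polynomials,
with rows of west and east type. Their proof has two parts.
The model with only west rows is identified with a specialization of the formula of
Borodin and Wheeler \cite{BW22} for non-symmetric Macdonald polynomials, and hence
with $\kappa_\alpha$ by Alexandersson \cite{Al19}.
The other models are then reached through a bijection which exchanges two adjacent
rows of different types. They point out that this leaves unexplained why the
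model obeys \eqref{eq:def}.

Closely related models have since been treated by the Yang--Baxter equation.
Yang \cite{Ya25} obtained the Demazure recursion in this way for closed bosonic
models, whose rows all have one type. Gustafsson and Westerlund \cite{GW25} used
mixed Yang--Baxter equations to exchange left-moving and right-moving rows in
models which degenerate to Demazure atoms, and Knutson and Zinn-Justin \cite{KZJ25}
gave Yang--Baxter proofs for hybrid generic pipe dreams.
This method also has two parts, one for the recursion and one for the change of row
types, and each part needs an $R$-matrix and a verification of its equation.

In this paper, we deduce the theorem of Xiao, Xiong and Zhang
(Theorem \ref{thm:main}) directly from \eqref{eq:def}, for all $2^n$ models at once.
The only outside input is that the operators $\pi_i$ are idempotent and satisfy
the braid relations.

The idea is to remove the top row instead of moving rows past each other.
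A reflection of the whole grid allows us to assume that this row is of west type.
Such a row is just a list of intervals subject to one disjointness condition,
so the theorem becomes a branching rule in the variable $x_1$
(Theorem \ref{thm:branch}).
We prove this rule by moving the largest entry of $\alpha$ away from the first
position. For $i\geq2$, the operator $\pi_i$ merely sorts two endpoints of intervals.
The operator $\pi_1$ is needed only when it moves the largest entry, and then it
produces a single geometric progression.

Some of the ingredients are familiar. The branching rule itself is a special case of
\cite[Corollary 2.4]{XXZ24}, written in coordinates. There it is a consequence of the
main theorem, and our contribution is an independent proof which reverses the
implication. Removing one row at a time is the classical argument for
Gelfand--Tsetlin patterns, see Macdonald \cite[I.5]{Mac95}. It was applied to
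hybrid pipe dreams for Schubert polynomials by Yu \cite{Yu24}, and triangular arrays of
compositions for Demazure atoms appear in Ferreira \cite{Fe13}.
Our treatment of $\pi_1$, which fixes the boundary of two rows and sums over what lies
between them, is in the spirit of Bender and Knuth \cite{BK72}.
We do not construct bijections between different models; for those, the reader should
consult \cite{XXZ24}.

Sections \ref{subsec:tiles} and \ref{subsec:main} recall the model and the theorem.
Section \ref{subsec:branch} states the branching rule, and section
\ref{subsec:prep} reduces the theorem to it. The rule is proved in section
\ref{sec:remove}, where the operators $\pi_i$ with $i\geq 2$ and the operator
$\pi_1$ are handled in sections \ref{subsec:pii} and \ref{subsec:pi1} respectively.

\section{Pipe dream model}\label{sec:model}

\subsection{The tiles}\label{subsec:tiles}
The definitions here and in section \ref{subsec:main} are those of \cite{XXZ24}.
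Pipes carry colors from $\{1,\ldots,n\}$.
A tile consists of $n$ sub-tiles placed side by side. For a \emph{west tile} they are
taken from the first list below, and for an \emph{east tile} from the second:
\begin{align*}
\text{west:}\qquad&
\subtile{(0,.5)--(.5,.5)--(.5,1)}\qquad
\subtile{(.5,0)--(.5,.5)--(1,.5)}\qquad
\subtile{(0,.5)--(1,.5)}\qquad
\subtile{(.5,0)--(.5,1)}\qquad
\subtile{(0,.5)--(1,.5) (.5,0)--(.5,1)}\qquad
\subtile{(0,0)}\\[1ex]
\text{east:}\qquad&
\subtile{(1,.5)--(.5,.5)--(.5,1)}\qquad
\subtile{(.5,0)--(.5,.5)--(0,.5)}\qquad
\subtile{(0,.5)--(1,.5)}\qquad
\subtile{(.5,0)--(.5,1)}\qquad
\subtile{(0,.5)--(1,.5) (.5,0)--(.5,1)}\qquad
\subtile{(0,0)}
\end{align*}
Pipes and colors must match along common edges, and two rules are imposed.
\begin{itemize}
\item A pipe meeting the floor or the ceiling of the $i$-th sub-tile has color $i$.
\item At a crossing, the vertical pipe has the larger color in a west tile, and the
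smaller color in an east tile.
\end{itemize}
The left and right sides of a tile are called its \emph{walls}.

\subsection{Main theorem}\label{subsec:main}
Fix $\alpha\in\ZZ_{\geq0}^n$, an integer $N\geq\max_i\alpha_i$, and a word
$\tau\in\{W,E\}^n$. Take a grid with $n$ rows, and with columns numbered
$0,1,\ldots,N$ from left to right. The $r$-th row from the top is filled with west
tiles if $\tau_r=W$, and with east tiles if $\tau_r=E$.
From top to bottom, the west rows receive the labels $1,2,\ldots$ and the east rows
receive the labels $n,n-1,\ldots$. The row with label $i$ is called the \emph{$i$-row}.

Let $\HPD_\tau(\alpha)$ be the set of tilings with the following boundary.
For each $i$, a pipe of color $i$ meets the top of the grid at the $i$-th sub-tile of
column $\alpha_i$. A pipe of color $i$ also meets the left end of the $i$-row if this
row is west, and its right end if it is east. The rest of the boundary is empty.

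Each row has $N$ interior walls. Let $m_i$ be the number of interior walls of the
$i$-row which are crossed by a pipe if the row is west, and which are not crossed if it
is east. The weight of a tiling $P$ is
$$\wt(P)=x_1^{m_1}\cdots x_n^{m_n}.$$
(In \cite{XXZ24} one counts the right walls of all $N+1$ tiles. This is the same, since
the last wall is empty in a west row and occupied in an east row.)

\begin{Th}[{\cite[Theorem 2.2]{XXZ24}}]\label{thm:main}
For all $\alpha$, $N$ and $\tau$ as above,
$$\kappa_\alpha(x)=\sum_{P\in\HPD_\tau(\alpha)}\wt(P).$$
\end{Th}

\subsection{Branching rule}\label{subsec:branch}
All intervals below are intervals of integers, so that $(p,q]=\{p+1,\ldots,q\}$ and
$(p,p]=\varnothing$. We write $|\alpha|$ for the sum of the entries of $\alpha$.

Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ and $\beta=(\beta_2,\ldots,\beta_n)$ be
compositions, and set $\beta_1=0$. We write $\beta\prec\alpha$ if
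$\beta_i\leq\alpha_i$ for all $i$ and
\begin{equation}\label{eq:star}
[\beta_i,\alpha_i]\cap(\beta_j,\alpha_j]=\varnothing\qquad\text{for all }i<j.
\end{equation}
We call $[\beta_1,\alpha_1],\ldots,[\beta_n,\alpha_n]$ the \emph{intervals} of the
pair. Note that \eqref{eq:star} is automatic when the later interval is a single point.

\begin{Th}\label{thm:branch}
For $n\geq1$ and $\alpha\in\ZZ_{\geq0}^n$,
$$\kappa_\alpha(x_1,\ldots,x_n)
=\sum_{\beta\prec\alpha}x_1^{|\alpha|-|\beta|}\,\kappa_\beta(x_2,\ldots,x_n),$$
where the key polynomial of the empty composition is $1$.
\end{Th}

When $\alpha$ is weakly increasing, $\beta\prec\alpha$ says
$\alpha_{j-1}\leq\beta_j\leq\alpha_j$, and this is the usual branching rule for Schur
polynomials.

\begin{Eg}\label{eg:1302}
For $\alpha=(1,3,0,2)$ there are four compositions $\beta\prec\alpha$, and
$$\kappa_{1302}=x_1\kappa_{302}+x_1^2\kappa_{301}+x_1^2\kappa_{202}+x_1^3\kappa_{102},$$
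with the key polynomials on the right taken in $x_2,x_3,x_4$.
The intervals for $\beta=(3,0,1)$ are $[0,1]$, $[3,3]$, $[0,0]$, $[1,2]$.
They record the columns visited by the four pipes in the following west row, where dots
mark the walls contributing to the weight.
$$
\begin{tikzpicture}[x=0.55cm,y=0.75cm]
\foreach \u in {1,...,15} \draw[gray!40] (\u,0)--(\u,1);
\draw (0,0) rectangle (16,1);
\foreach \u in {4,8,12} \draw (\u,0)--(\u,1);
\draw[very thick,red] (0,.5) node[left]{$1$}--(4.5,.5)--(4.5,1) node[above]{$1$};
\draw[very thick,blue] (13.5,0) node[below]{$2$}--(13.5,1) node[above]{$2$};
\draw[very thick,green!60!black] (2.5,0) node[below]{$3$}--(2.5,1) node[above]{$3$};
\draw[very thick,orange] (7.5,0) node[below]{$4$}--(7.5,.5)--(11.5,.5)--(11.5,1)
  node[above]{$4$};
\fill (4,.5) circle (2.2pt);
\fill (8,.5) circle (2.2pt);
\end{tikzpicture}
$$
\end{Eg}

\subsection{Preparation for the proof}\label{subsec:prep}
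We now deduce Theorem \ref{thm:main} from Theorem \ref{thm:branch}.
Denote the sum in Theorem \ref{thm:main} by $Z_\tau(\alpha)$. We argue by induction on
$n$, both sides being $1$ for $n=0$. There are two steps:
\begin{enumerate}[\quad(a)]
\item reflecting the grid, to arrange that $\tau_1=W$;
\item removing the top row when $\tau_1=W$.
\end{enumerate}

For (a), put
$$\alpha^*=(N-\alpha_n,\ldots,N-\alpha_1),\qquad
f^*=(x_1\cdots x_n)^Nf(x_n^{-1},\ldots,x_1^{-1}),$$
and let $\tau^*$ be $\tau$ with the letters $W$ and $E$ interchanged.
Reflect a tiling in a vertical line and replace each color $i$ by $n+1-i$.
This interchanges west and east tiles, and gives a bijection
$\HPD_\tau(\alpha)\to\HPD_{\tau^*}(\alpha^*)$.
The $i$-row becomes the $(n+1-i)$-row, and its exponent $m_i$ becomes $N-m_i$.
Hence $Z_\tau(\alpha)^*=Z_{\tau^*}(\alpha^*)$.
Key polynomials have the same symmetry $\kappa_\alpha^*=\kappa_{\alpha^*}$.
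Indeed, this is clear for weakly decreasing $\alpha$, and it propagates along
\eqref{eq:def} because $(\pi_if)^*=\pi_{n-i}f^*$ and $(s_i\alpha)^*=s_{n-i}\alpha^*$.
So the statements for $(\tau,\alpha)$ and $(\tau^*,\alpha^*)$ are equivalent, and we
may assume $\tau_1=W$.

For (b), orient all pipes upward, to the right in west rows, and to the left in east
rows. There are no closed loops, so a tiling has exactly one pipe of each color $i$,
running from the end of the $i$-row to the top of the grid. Thus pipe $1$ enters the
top row from the left, and each pipe $i\geq2$ enters it once from below, in some column
$\beta_i$.

\begin{Lemma}\label{lem:row}
A west row with this boundary can be tiled if and only if $\beta\prec\alpha$.
The tiling is then unique, and it has $|\alpha|-|\beta|$ crossed interior walls.
\end{Lemma}

\begin{proof}
Write $(d,i)$ for the $i$-th sub-tile of column $d$, so that the order from left to
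right is lexicographic. Pipe $i$ must occupy exactly the sub-tiles from $(\beta_i,i)$
to $(\alpha_i,i)$, where $\beta_1=0$. This requires $\beta_i\leq\alpha_i$ and leaves at
most one tiling. It is legal if and only if any sub-tile shared by pipes $i<j$ is a
crossing in which $j$ is vertical.

If $\beta_j=\alpha_j$, then pipe $j$ passes vertically through $(\alpha_j,j)$. Any other
pipe in this sub-tile is horizontal, so the pair $i<j$ imposes nothing.
If $\beta_j<\alpha_j$, then pipe $j$ passes vertically through no sub-tile, so it must
avoid pipe $i$. This means $(\alpha_i,i)<(\beta_j,j)$ or $(\alpha_j,j)<(\beta_i,i)$,
that is, $\alpha_i\leq\beta_j$ or $\alpha_j<\beta_i$.
In both cases the requirement is exactly \eqref{eq:star}.
Finally, pipe $i$ crosses $\alpha_i-\beta_i$ interior walls, and no wall carries two
pipes.
\end{proof}

Color $1$ does not occur below the top row, so there the first sub-tile of each tile is
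blank or horizontal. Deleting these sub-tiles and lowering all colors by $1$ identifies
the tilings of the remaining rows with $\HPD_{\tau'}(\beta)$, where
$\tau'=(\tau_2,\ldots,\tau_n)$. By Lemma \ref{lem:row}, the induction hypothesis and
Theorem \ref{thm:branch},
$$Z_\tau(\alpha)
=\sum_{\beta\prec\alpha}x_1^{|\alpha|-|\beta|}Z_{\tau'}(\beta)(x_2,\ldots,x_n)
=\sum_{\beta\prec\alpha}x_1^{|\alpha|-|\beta|}\kappa_\beta(x_2,\ldots,x_n)
=\kappa_\alpha.$$
It remains to prove Theorem \ref{thm:branch}, and tiles play no further role.

\section{Removing one variable}\label{sec:remove}

We need two standard properties of key polynomials:
\begin{alignat}{2}
\pi_i\kappa_\alpha&=\kappa_\alpha&\qquad&\text{if }\alpha_i\leq\alpha_{i+1},
\label{eq:fix}\\
\kappa_\alpha&=x_1^{\alpha_1}\kappa_{(\alpha_2,\ldots,\alpha_n)}(x_2,\ldots,x_n)
&\qquad&\text{if }\alpha_1=\max\nolimits_j\alpha_j.\label{eq:max}
\end{alignat}
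For \eqref{eq:fix}, let $\lambda$ be the decreasing rearrangement of $\alpha$.
By the braid relations, and since $\pi_jx^\lambda=x^\lambda$ when
$\lambda_j=\lambda_{j+1}$, we have $\kappa_\alpha=\pi_{i_1}\cdots\pi_{i_l}x^\lambda$ for
any reduced word $s_{i_1}\cdots s_{i_l}$ carrying $\lambda$ to $\alpha$.
If $\alpha_i\leq\alpha_{i+1}$, one such word has $i_1=i$, and we apply $\pi_i^2=\pi_i$.
For \eqref{eq:max}, sorting $\alpha$ uses only the operators $\pi_i$ with $i\geq2$, and
these commute with multiplication by $x_1$.

Let $F_\alpha$ be the right side of Theorem \ref{thm:branch}. We prove
$F_\alpha=\kappa_\alpha$ by induction on $n$ and, for fixed $n$, on the position $k$ of
the leftmost largest entry of $\alpha$.

Suppose $k=1$, which includes the case $n=1$. Every $\alpha_j$ lies in the first
interval $[0,\alpha_1]$, so \eqref{eq:star} forces $\beta_j=\alpha_j$ for all $j\geq2$.
This $\beta$ does satisfy $\beta\prec\alpha$, and $F_\alpha=\kappa_\alpha$ by
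\eqref{eq:max}.

Suppose $k\geq2$. Then $\alpha_{k-1}<\alpha_k$, and the theorem holds for
$s_{k-1}\alpha$ by induction. By \eqref{eq:def}, it is enough to show that
\begin{equation}\label{eq:goal}
F_\alpha=\pi_{k-1}F_{s_{k-1}\alpha}.
\end{equation}
We will write $b=\alpha_{k-1}$ and $a=\alpha_k$, so that $b<a$.

\subsection{The case \texorpdfstring{$k\geq3$}{k>2}}\label{subsec:pii}
Put $i=k-1\geq2$. We match the terms on the two sides of \eqref{eq:goal}.
First consider only the conditions which involve positions $i$ and $i+1$ alone.

For $\beta\prec\alpha$, the two intervals are $[e,b]$ and $[f,a]$, where
$(e,f)=(\beta_i,\beta_{i+1})$. The condition $[e,b]\cap(f,a]=\varnothing$ says
$f\geq b$, so the possibilities are $e\leq b\leq f\leq a$.
For $\beta'\prec s_i\alpha$, they are $[p,a]$ and $[q,b]$, where
$(p,q)=(\beta'_i,\beta'_{i+1})$. The condition $[p,a]\cap(q,b]=\varnothing$ says that
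either $p>b$, or $p\leq b=q$. Hence the rule
$$(p,q)=\begin{cases}(f,e)&\text{if }f>b,\\ (e,f)&\text{if }f=b\end{cases}$$
is a bijection between the two sets of possibilities. In the first case it interchanges
the two intervals, and in the second it replaces $[e,b],[b,a]$ by $[e,a],[b,b]$.
In either case
$$[e,b]\cup[f,a]=[p,a]\cup[q,b],\qquad (e,b]\cup(f,a]=(p,a]\cup(q,b].$$
The other conditions in \eqref{eq:star} depend on positions $i$ and $i+1$ only through
these two unions. So, keeping all other entries fixed, we obtain a bijection
$\beta\mapsto\beta'$ from $\{\beta\prec\alpha\}$ to $\{\beta'\prec s_i\alpha\}$ with
$|\beta|=|\beta'|$.

Moreover
$$\kappa_\beta(x_2,\ldots,x_n)=\pi_i\bigl(\kappa_{\beta'}(x_2,\ldots,x_n)\bigr),$$
by \eqref{eq:def} if $f>b$ and by \eqref{eq:fix} if $f=b$.
Since $\pi_i$ commutes with multiplication by $x_1$, summing over $\beta$ gives
\eqref{eq:goal}.

\begin{Eg}
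For $\alpha=(0,1,2)$ and $i=2$, the compositions $\beta=(0,1),(1,1),(0,2),(1,2)$ are
sent to $\beta'=(0,1),(1,1),(2,0),(2,1)$ respectively. The latter are all the
compositions $\beta'\prec(0,2,1)$.
\end{Eg}

\subsection{The case \texorpdfstring{$k=2$}{k=2}}\label{subsec:pi1}
Now $\alpha=(b,a,\alpha_3,\ldots,\alpha_n)$, and no entry exceeds $a$. Put
$\gamma=(b,\alpha_3,\ldots,\alpha_n)$. By the case $k=1$, we have
$F_{s_1\alpha}=x_1^a\kappa_\gamma(x_2,\ldots,x_n)$.
Expanding $\kappa_\gamma$ and each $\kappa_\beta$ by the theorem in $n-1$ variables, we
get
\begin{align*}
\pi_1F_{s_1\alpha}&=\sum_{\ep\prec\gamma}
\pi_1\bigl(x_1^ax_2^{|\gamma|-|\ep|}\bigr)\,\kappa_\ep(x_3,\ldots,x_n),\\
F_\alpha&=\sum_{\ep\prec\beta\prec\alpha}
x_1^{|\alpha|-|\beta|}x_2^{|\beta|-|\ep|}\,\kappa_\ep(x_3,\ldots,x_n),
\end{align*}
where $\ep=(\ep_3,\ldots,\ep_n)$. We compare the terms with a given $\ep$. Let
$$D=\bigcup_{j\geq3}(\ep_j,\alpha_j].$$

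\begin{Lemma}\label{lem:cut}
Given $\ep$ and an integer $c$, there is a composition $\beta$ with $\beta_2=c$ and
$\ep\prec\beta\prec\alpha$ if and only if $\ep\prec\gamma$ and $c\in[b,a]\setminus D$.
It is unique, and
$$|\beta|-|\ep|=a-\#\bigl((c,a]\setminus D\bigr).$$
\end{Lemma}

\begin{proof}
Both conditions imply $c\in[b,a]$ and $\ep_j\leq\alpha_j$ for all $j\geq3$, so we assume
these. Call an index $j\geq3$ \emph{low} if $\alpha_j<c$, and \emph{high} if
$\alpha_j\geq c$. Then $c\notin D$ says that $\ep_j\geq c$ for all high $j$.

Suppose $\beta$ exists. The second interval of $\beta\prec\alpha$ is $[c,a]$, and the
first interval of $\ep\prec\beta$ is $[0,c]$. If $j$ is low, then $\beta_j\in[0,c]$,
which forces $\ep_j=\beta_j$. If $j$ is high, then $\alpha_j\in[c,a]$, which forces
$\beta_j=\alpha_j$; and then $(\ep_j,\alpha_j]$ avoids $[0,c]$, so $\ep_j\geq c$.
Thus $\beta$ is unique and $c\notin D$.

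We may therefore assume $c\notin D$, and define $\beta$ by $\beta_2=c$, $\beta_j=\ep_j$
for low $j$, and $\beta_j=\alpha_j$ for high $j$. We must show that
$\ep\prec\beta\prec\alpha$ is equivalent to $\ep\prec\gamma$. The intervals of the three
pairs are as follows.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&\text{initial intervals}&j\text{ low}&j\text{ high}\\\hline
\beta\prec\alpha&[0,b],\ [c,a]&[\ep_j,\alpha_j]&\{\alpha_j\}\\
\ep\prec\beta&[0,c]&\{\ep_j\}&[\ep_j,\alpha_j]\\
\ep\prec\gamma&[0,b]&[\ep_j,\alpha_j]&[\ep_j,\alpha_j]
\end{array}$$
Every low interval lies in $[0,c-1]$ and every high interval lies in $[c,a]$.
Since also $b\leq c$, condition \eqref{eq:star} is automatic in each line for a low and
a high interval, for an initial and a high interval, and for every pair involving
$[c,a]$ or $[0,c]$. What remains of the first line is \eqref{eq:star} among $[0,b]$ and
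the low intervals $[\ep_j,\alpha_j]$. What remains of the second is \eqref{eq:star} among
the high intervals $[\ep_j,\alpha_j]$. Together these are exactly what remains of the
third.

Finally, the sets $(\ep_j,\alpha_j]$ are pairwise disjoint when $\ep\prec\gamma$, so
\[
|\beta|-|\ep|=c+\sum_{j\text{ high}}(\alpha_j-\ep_j)
=c+\#\bigl(D\cap(c,a]\bigr)=a-\#\bigl((c,a]\setminus D\bigr).\qedhere
\]
\end{proof}

Fix $\ep\prec\gamma$ and put $m=|\gamma|-|\ep|$. By \eqref{eq:star}, the union $D$ is
disjoint and contained in $(b,a]$. Hence $m=b+\#D\leq a$, and $[b,a]\setminus D$ has
$a-m+1$ elements. As $c$ runs through them in decreasing order, Lemma \ref{lem:cut}
shows that $|\beta|-|\ep|$ takes the values $a,a-1,\ldots,m$. Since
$|\alpha|-|\ep|=a+m$, we find
$$\sum_{\beta:\ \ep\prec\beta\prec\alpha}x_1^{|\alpha|-|\beta|}x_2^{|\beta|-|\ep|}
=x_1^mx_2^a+x_1^{m+1}x_2^{a-1}+\cdots+x_1^ax_2^m=\pi_1(x_1^ax_2^m).$$
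If $\ep\not\prec\gamma$, the sum on the left is empty by Lemma \ref{lem:cut}.
This gives \eqref{eq:goal} for $k=2$.

\begin{Eg}
Continuing Example \ref{eg:1302}, take $\alpha=(1,3,0,2)$ and $\ep=(0,1)$. Then
$\gamma=(1,0,2)$, $D=\{2\}$ and $m=2$. The values $c=3$ and $c=1$ give $\beta=(3,0,1)$
and $\beta=(1,0,2)$, which contribute $x_1^2x_2^3+x_1^3x_2^2=\pi_1(x_1^3x_2^2)$.
\end{Eg}

With \eqref{eq:goal} established in both cases, the induction is complete. This proves
Theorem \ref{thm:branch}, and with it Theorem \ref{thm:main}.

\end{document}
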